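\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\RR{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\pa{\partial}
\def\Id{{\rm Id}}
\def\vv{\langle v\rangle}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}{\smallskip\noindent{\bf Proof :} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]

\begin{document}

\title{Optimal interior ultra-analytic effect for the inhomogeneous\\
Landau equation with Maxwellian molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We study weak solutions of the nonlinear Landau equation with Maxwellian molecules on an arbitrary open set of space-time, with no boundary condition and no closeness to equilibrium. If the density is bounded below and the solution decays like $e^{-\kappa|v|^p}$, $0<p\le2$, we prove Gevrey regularity of index $\frac12+\frac1{2p}$ in velocity and $\frac12+\frac3{2p}$ in position. We then show that the first index is optimal for every $p$, and the second for $p\ge1$. Thus the ultra-analytic effect known for the spatially homogeneous equation persists exactly when $p>1$. For Gaussian tails the optimal indices are $3/4$ and $5/4$.

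\bigbreak\noindent Key words: Landau equation, ultra-analytic effect, interior Gevrey regularity.

\smallbreak\noindent AMS Classification: 35B65, 35H10, 35Q20, 82C40.

\section{Introduction}\label{s1}

At each positive time, a solution of the heat equation with $L^2$ initial datum is better than analytic: its derivatives of order $n$ grow at most like $C^n\sqrt{n!}$. This gain is measured on the following scale.

\begin{defi}
Let $s>0$. A smooth function $u$ belongs to $\cA^s(\RR^d)$ if, for some $C>0$ and all $\beta$,
$$\|\pa^\beta u\|_{L^2(\RR^d)}\le C^{|\beta|+1}(\beta!)^s.$$
It is called ultra-analytic if this holds with some $s<1$.
\end{defi}

We consider, in dimension $d\ge2$, the Landau equation with Maxwellian molecules
\begin{equation}\label{landau}
\cT f=Q(f,f),\qquad \cT=\pa_t+v\cdot\nabla_x .
\end{equation}
With $a(v)=|v|^2\Id-v\otimes v$, and convolutions taken in $v$, the collision operator is
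$$
Q(h,g)=\nabla_v\cdot\big(\bar a(h)\nabla_vg-\bar b(h)g\big)=\bar a(h):\nabla_v^2g+d(d-1)\rho(h)g,
$$
$$
\bar a(h)=a\star h,\qquad \bar b(h)=-(d-1)\,v\star h,\qquad \rho(h)=\int_{\RR^d}h\,dv .
$$

Morimoto and Xu \cite[Theorem 1.1]{MX1} proved that positive weak solutions of (\ref{landau}) which do not depend on $x$, and have bounded mass, energy and $L^2$ norm, belong to $\cA^{1/2}(\RR^d)$ for $t>0$. For solutions depending on $x$ they treated a linear model and obtained the class $\cA^1$, observing that their argument does not give the ultra-analytic effect \cite[Remark 4.1]{MX1}.

Our purpose is to remove the homogeneity assumption for the nonlinear equation, and to do so locally in $(t,x)$. Let $\cO\subset\RR^{1+d}$ be open and put $\vv=(1+|v|^2)^{1/2}$. We assume that, for some positive $K,\kappa,\rho_0$,
\begin{equation}\label{hyp}
0\le f\le Ke^{-\kappa\vv^p}\ \mbox{ on }\cO\times\RR^d,\qquad \rho(f)\ge\rho_0\ \mbox{ on }\cO .
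\end{equation}
Such a function is a weak solution if $\nabla_vf\in L^2_{loc}(\cO\times\RR^d)$ and (\ref{landau}) holds in the sense of distributions. Throughout the paper,
\begin{equation}\label{ind}
s=\frac12+\frac1{2p},\qquad \sigma=\frac12+\frac3{2p}.
\end{equation}

\begin{theo}\label{th1}
Let $d\ge2$ and $0<p\le2$, and let $f$ be a weak solution of (\ref{landau}) satisfying (\ref{hyp}). For every compact $\cO'\subset\cO$ there is $C>0$ such that, for all $\alpha,\beta$,
\begin{equation}\label{main}
|\pa_x^\alpha\pa_v^\beta f|\le C^{1+|\alpha|+|\beta|}(\alpha!)^\sigma(\beta!)^s\,e^{-\kappa\vv^p/4}\quad\mbox{on }\cO'\times\RR^d .
\end{equation}
The constant depends only on $d,p,K,\kappa,\rho_0$ and the distance from $\cO'$ to the complement of $\cO$. In particular $f(t,x,\cdot)\in\cA^s(\RR^d)$, so $f$ is ultra-analytic in $v$ when $p>1$.
\end{theo}

Since nothing is assumed outside $\cO$, the theorem applies to the Cauchy problem for $t>0$, to the interior of a domain with any boundary condition, and to solutions which have vacuum elsewhere. The next result shows that the estimate cannot be improved.

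\begin{theo}\label{th2}
Let $d\ge2$ and $0<p\le2$. There are a neighbourhood $\cO$ of the origin and a weak solution $f$ of (\ref{landau}) satisfying (\ref{hyp}) such that, for every small ball $B\subset\RR^d_x$ centred at $0$:

\noindent{\rm(i)} there are no $s'<s$ and $C$ with $|\pa_v^\beta f(0,\cdot,\cdot)|\le C^{|\beta|+1}(\beta!)^{s'}$ on $B\times\RR^d$ for all $\beta$;

\noindent{\rm(ii)} if $p\ge1$, there are no $\sigma'<\sigma$ and $C$ with $|\pa_x^\alpha f(0,\cdot,\cdot)|\le C^{|\alpha|+1}(\alpha!)^{\sigma'}$ on $B\times\RR^d$ for all $\alpha$.
\end{theo}

\begin{rema}
For estimates which are local in $(t,x)$ and uniform in $v$, the ultra-analytic effect in velocity therefore holds if and only if $p>1$, and the analytic effect if and only if $p\ge1$. In contrast with the homogeneous case, even the finiteness of all moments is not sufficient. We do not claim that $\sigma$ is optimal for $p<1$. Also, Theorem \ref{th2} concerns the local problem; assumptions which are global in $x$ may give more.
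\end{rema}

The indices have a heuristic explanation. A particle of speed $V$ crosses a region of unit size in time $1/V$. In that time Kolmogorov's equation damps the frequencies $(\eta,\xi)$ dual to $(x,v)$ by $\exp(-|\eta|^2/V^3-|\xi|^2/V)$. Such particles have amplitude $e^{-V^p}$, and optimizing in $V$ gives (\ref{ind}). For $p>1$, however, the angular diffusion can keep a fast particle in the region for much longer, at a cost far below $V^p$. We handle this by using exact symmetries of (\ref{landau}), which are not affected by the length of the path.

The proof has two halves. In Section \ref{s3}, a bound $\Lambda$ on the frequencies in $x$ gives a bound of order $\Lambda^{1/3}$ on those in $v$. This rests on the commutation of the Landau diffusion with radial Fourier multipliers, which is \cite[Proposition 2.2]{MX1}; see also \cite{V}. In Section \ref{s4}, the bound in $v$ improves $\Lambda$ by a fixed factor. For this we average $f$ many times over the symmetries which fix a given point $(t,x)$. Drawing regularity from symmetries goes back to the parameter trick \cite{A}, and the repeated averaging is modelled on the cutoff functions of Ehrenpreis \cite[Chapter 1]{H}. Section \ref{s2} provides the starting point of the iteration, and Section \ref{s5} proves Theorem \ref{th2}.

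Let us describe the related works. For the homogeneous equation, the result of \cite{MX1} was refined to Gelfand--Shilov classes in \cite{MPX}, and analyticity for hard potentials was proved in \cite{CLX2}. For the inhomogeneous nonlinear equation, the closest results are those of Morimoto--Xu \cite{MX2} for Maxwellian molecules and Cao--Li--Xu \cite{CaLX} for hard potentials. They give analyticity in $(x,v)$ for small perturbations of the Maxwellian, under assumptions which are global in $x$; the ultra-analytic effect is explicitly left aside in \cite[Section 2]{MX2}. Far from equilibrium, and under hydrodynamic bounds, H\"older continuity is proved in \cite{GIMV} and $C^\infty$ regularity in \cite{HS,S}. Local Gevrey regularity for semilinear Fokker--Planck equations is studied in \cite{CLX1}.

\section{Gevrey regularity of weak solutions}\label{s2}

In Sections \ref{s2}--\ref{s4}, $f$ is as in Theorem \ref{th1}, and $B_r$ is the ball $|(t,x)|<r$. The equation is invariant under translations in $(t,x)$ and under $f\mapsto\lambda f(\lambda t,\lambda x,v)$. So we may assume $\overline{B_4}\subset\cO$ and prove (\ref{main}) on $B_{1/2}$. The constants $C,c>0$ depend only on $d,p,K,\kappa,\rho_0$.

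Put $|\xi|_v^2=|\xi|^2+|v\wedge\xi|^2$ and $\|h\|_{L^1_2}=\int\vv^2|h|\,dv$. Then
\begin{equation}\label{ell}
\bar a(f)\xi\cdot\xi\ge c|\xi|_v^2,\qquad
|\bar a(h)\xi\cdot\xi'|\le C\|h\|_{L^1_2}|\xi|_v|\xi'|_v,\qquad
|\bar b(h)|\le C\|h\|_{L^1_2}\vv .
\end{equation}
The upper bounds follow from $a(v)\xi\cdot\xi=|v\wedge\xi|^2$. If $\bar u$ is the mean velocity, which is bounded, then
$$
\bar a(f)\xi\cdot\xi=\rho(f)|(v-\bar u)\wedge\xi|^2+\int|(v_*-\bar u)\wedge\xi|^2f(v_*)\,dv_* .
$$
The integral is at least $c|\xi|^2$, because by (\ref{hyp}) a thin tube around any line carries mass at most $\rho_0/2$. This gives the lower bound.

We first obtain Gevrey regularity with a large index, by keeping track of the constants in a bootstrap of the type used in \cite{HS,IM}.

\begin{prop}\label{p21}
There is $\sigma_0\ge1$ such that, for all $\alpha$ and all $|\beta|\le2$, the function $\pa_{t,x}^\alpha\pa_v^\beta f$ is continuous on $B_3\times\RR^d$ and bounded there by $C^{|\alpha|+1}(|\alpha|!)^{\sigma_0}e^{-c\vv^p}$.
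\end{prop}

We use the kinetic H\"older spaces $C^k_\ell$ of \cite{IS}, with $k$ not an integer. A function is in $C^k_\ell$ if, at each point $(t_0,x_0,v_0)$, it differs from a polynomial of degree less than $k$ by at most a constant times
$$\big(|t-t_0|^{1/2}+|x-x_0-(t-t_0)v_0|^{1/3}+|v-v_0|\big)^k.$$
Here $t,x,v$ have degrees $2,3,1$. We quote two linear results. Let $Q_r=\{-r^2<t\le0,\ |x|<r^3,\ |v|<r\}$, and let $g$ be a bounded weak solution in $Q_1$ of
$$
\cT g={\sf A}:\nabla_v^2g+{\sf c}\,g+S,
$$
where ${\sf A}$ is uniformly elliptic and ${\sf A},\nabla_v{\sf A},{\sf c},S$ are bounded.

\smallskip\noindent(H) \cite[Theorem 3]{GIMV}. For some $k_0\in\,]0,1[$, we have $\|g\|_{C_\ell^{k_0}(Q_{1/2})}\le C(\|g\|_{L^\infty}+\|S\|_{L^\infty})$.

\smallskip\noindent(S) \cite{HS,IM,L}, in the form of \cite[Lemma 2.24]{RW}. If ${\sf A},\nabla_v{\sf A},{\sf c},S\in C^k_\ell(Q_1)$, then $g\in C^{k+2}_\ell(Q_{1/2})$, with norm at most $C(\|g\|_{L^\infty}+\|S\|_{C^k_\ell})$.

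\smallskip\noindent In these statements $k_0$ and $C$ depend only on $d$, $k$, the ellipticity and the stated norms of the coefficients.

\medskip\noindent{\bf Proof of Proposition \ref{p21} :} For $3\le r\le4$ set
$$
\|g\|_{k,r}=\sup_{v_0}\,e^{r\kappa\langle v_0\rangle^p/8}\,\|g\|_{C^k_\ell(B_r\times\{|v-v_0|<r\})},
$$
with $L^\infty$ for $k=0$. We write $\preceq$ when the left side, taken at $r-\delta$, is at most $C\delta^{-C}$ times the right side, taken at $r$. Local losses of size $(\langle v_0\rangle/\delta)^C$ are allowed by this notation, since the weight decreases with $r$.

The spaces $C^k_\ell$ are algebras, and $\nabla_v,\cT,\nabla_x$ lower the exponent by $1,2,3$ \cite{IS}. Hence $\|\nabla_{t,x}g\|_{k-3}\preceq\|g\|_k$ for $k>3$. A function in $C_\ell^{k'}$ belongs to the usual class $C^{k'/3}$, and a function of $(t,x)$ of class $C^{k/2}$ belongs to $C^k_\ell$. Applying this to the moments of $h$, we get
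\begin{equation}\label{bil}
\|Q(h,g)\|_k\preceq\|h\|_{k'}\|g\|_{k+2}\qquad\mbox{if }\ 3k/2\le k'\le9/2 .
\end{equation}

Near a point $(t_0,x_0,v_0)$ we use, in the manner of \cite{CSS}, the coordinates
$$
(t_0+\varrho^2t,\ x_0+\varrho^2tv_0+\varrho^3Nx,\ v_0+\varrho Nv),\qquad N=(\Id+a(v_0))^{1/2},\quad \varrho=c(\delta/\langle v_0\rangle)^C .
$$
They preserve the form of $\cT$ and replace $\bar a(f)$ by $N^{-1}\bar a(f)N^{-1}$. By (\ref{ell}) this matrix is bounded and elliptic on $Q_1$, uniformly in $v_0$. The other norms of the coefficients are bounded by the choice of $\varrho$. So (H) bounds $\|f\|_{k_0}$. Once $\|f\|_{k'}$ is bounded, (S) gives, for $3k/2\le k'$,
\begin{equation}\label{sch}
\|g\|_{k+2}\preceq\|g\|_0+\|\cT g-Q(f,g)\|_k .
\end{equation}
Take $g=f$ and successively $k=2k_0/3,\ 0.9,\ 1.9,\ 2.5$, decreasing $r$ a little each time. This yields $\|f\|_{9/2,\,7/2}\le C$.

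Let $Y_n=\max_{|\alpha|=n}\|\pa^\alpha_{t,x}f\|_{9/2}$, and suppose that $Y_0,\dots,Y_{n-1}$ are finite. If $g=\pa_{t,x}^\alpha f$ with $|\alpha|=n$, then $\|g\|_{3/2}\preceq Y_{n-1}$, and $g$ is a weak solution of
$$
\cT g-Q(f,g)=Q(g,f)+\sum_{0<\alpha'<\alpha}\binom\alpha{\alpha'}Q(\pa^{\alpha'}f,\pa^{\alpha-\alpha'}f).
$$
We apply (\ref{bil}) and (\ref{sch}) with $(k,k')=(0.9,1.5),\ (1.9,2.9),\ (2.5,3.9)$ and obtain
$$Y_n\preceq Y_{n-1}+\sum_{0<j<n}\binom njY_jY_{n-j}.$$
Evaluate $Y_n$ at $r_n=3+1/(2n+2)$, so that the implied constant is $Cn^C$, and write $Y_n=((n-1)!)^{\sigma_0}z_n$ for $n\ge1$. We have
$$\binom nj\Big(\frac{(j-1)!(n-j-1)!}{(n-1)!}\Big)^{\sigma_0}\le n(n-1)^{-\sigma_0}.$$
For $\sigma_0$ large and $n\ge2$, it follows that $z_n\le C(z_{n-1}+\sum_{0<j<n} z_jz_{n-j})$. Comparison with the Catalan numbers gives $z_n\le C^n$. \epf

\begin{rema}\label{r21}
The bound on $\|f\|_{9/2}$ holds, with the same proof, for $\cT f=Q(f,f)+S$, provided that $S$ and each of its derivatives are $O(e^{-\kappa\vv^p})$. In that case $f$ and $\rho(f)$ are Lipschitz in the interior.
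\end{rema}

We shall also need a form of the Cartan--Gorny inequality.

\begin{lemm}\label{cg}
For $k\ge1$, $0<\ell\le\infty$ and $u\in C^{2k}([0,\ell[)$,
$$
|u^{(k)}(0)|\le C^k\Big((k/\ell)^k\|u\|_{L^\infty}+\|u\|_{L^\infty}^{1/2}\|u^{(2k)}\|_{L^\infty}^{1/2}\Big).
$$
\end{lemm}

\pf A polynomial of degree less than $2k$ which is bounded by $1$ on $[0,1]$ has coefficients at most $C^k$. Applied to the Taylor polynomial of $u$ on $[0,y]$, $y\le\ell$, this gives
$$y^k|u^{(k)}(0)|/k!\le C^k\big(\|u\|_{L^\infty}+y^{2k}\|u^{(2k)}\|_{L^\infty}/(2k)!\big).$$
Take the largest $y\le\ell$ for which the second term does not exceed the first. \epf

We denote by $|\nabla_x^k\nabla_v^bh|$ the supremum of $|\pa_{e_1}\cdots\pa_{e_k}\pa_{e'_1}\cdots\pa_{e'_b}h|$ over unit vectors $e_i$ in $x$ and $e_i'$ in $v$. By Banach's theorem on symmetric multilinear forms, the $e_i$ may be taken equal, and so may the $e'_i$. Hence Lemma \ref{cg} applies to these quantities.

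\section{Regularity in the velocity variable}\label{s3}

For $0\le\varepsilon\le1$ put
$$m_n=n^\sigma(1+\varepsilon n)^{\sigma_0},\qquad M_n=m_1\cdots m_n,\qquad M_0=1.$$
All constants below are independent of $\varepsilon$. For $1\le k\le n$ we have
\begin{equation}\label{seq}
\Big(\frac nk\Big)^\sigma\le\frac{m_n}{m_k}\le\Big(\frac nk\Big)^{\sigma+\sigma_0},\qquad
M_{2n}\le C^nM_n^2,\qquad \frac{M_kM_{n-k}}{M_n}\le\binom nk^{-\sigma}.
\end{equation}
We say that $H(A,r)$ holds if
$$
|\nabla_x^nf|\le A^nM_n\quad\mbox{on }B_r\times\RR^d\quad\mbox{for all }n\ge1 .
$$
By Proposition \ref{p21}, $H(C\varepsilon^{-\sigma_0},3)$ holds for $\varepsilon>0$. Our aim is to make $A$ independent of $\varepsilon$. Set
$$
\Lambda_n=Am_n,\qquad R_n=(n\Lambda_n)^{1/3},\qquad V_n=n^{1/p}.
$$
Since $(1+\sigma)/3=s$ and $2s=1+1/p$, we have
\begin{equation}\label{scales}
R_n\ge A^{1/3}n^s,\qquad nV_n\le A^{-2/3}R_n^2,\qquad V_nR_n\le A^{-2/3}\Lambda_n .
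\end{equation}

\begin{prop}\label{p31}
Let $1\le r\le3$, $0<\delta\le1/10$ and $A\ge\delta^{-3/2}$, and assume $H(A,r)$. Then, on $B_{r-3\delta}\times\RR^d$, for all integers $k,b,q\ge0$ and $N\ge\max(1,k+b+q)$,
\begin{eqnarray}
|\nabla_x^k\nabla_v^bf|&\le&C^NA^kM_kR_N^b\,e^{-\kappa\vv^p/4},\label{mixexp}\\
\vv^q|\nabla_x^k\nabla_v^bf|&\le&C^{1+b+q}A^kM_kR_N^bV_N^q .\label{mix}
\end{eqnarray}
\end{prop}

It will be essential that (\ref{mix}) contains no factor $C^k$.

\pf Lemma \ref{cg} in the variable $x$, with (\ref{hyp}) and (\ref{seq}), gives
\begin{equation}\label{xdecay}
|\nabla_x^kf|\le C^{k+1}A^kM_ke^{-\kappa\vv^p/2}\quad\mbox{on }B_{r-\delta}\times\RR^d .
\end{equation}

{\it Step 1. A radial weight.} Choose cutoff functions $\chi,\psi$ of $(t,x)$, with values in $[0,1]$, supported in $B_{r-\delta}$, and with derivatives of order $j$ bounded by $(C/\delta)^j(j!)^\sigma$. We require $\psi=1$ on $B_{r-2\delta}$ and $\chi=1$ on the support of $\psi$. Let $0\le\omega(\xi)\le1$ be radial and of Gevrey class $\sigma$, equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$.

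For $n\ge1$ put $R=LR_n$, where $L\ge1$ will be fixed below, and
$$
W=e^\Phi=\big(1+\psi(t,x)\omega(\xi/R)\big)^n,\qquad G=\chi W\hat f,\qquad Y=1+\|G\|.
$$
Here $\hat f$ is the Fourier transform in $v$, and the norm is that of $L^2(dt\,dx\,d\xi)$.

For a coordinate derivative $\pa$ and $y>0$, the norm $\sum_j y^j(j!)^{-\sigma}\|\pa^j\cdot\|_{L^\infty}$ is submultiplicative. Therefore, for $j\le n$,
$$
|\pa_{x_i}^j(\chi W)|\le C^n(n^\sigma/\delta)^j\le C^n\Lambda_n^j,\qquad
|\pa_{\xi_i}^jW|\le C^n(n^\sigma/R)^j\le C^nV_n^j ,
$$
where we used $\sigma-s=1/p$. By Leibniz' formula, (\ref{xdecay}) and (\ref{hyp}), we get $\|\pa_{x_i}^nG\|\le(C\Lambda_n)^n$ and $\|\pa_{\xi_i}^nG\|\le(CV_n)^n$. Since $\|\pa G\|\le\|G\|^{1-1/n}\|\pa^nG\|^{1/n}$,
\begin{equation}\label{gradG}
\|\nabla_xG\|\le C\Lambda_nY,\qquad\|\nabla_\xi G\|\le CV_nY .
\end{equation}

{\it Step 2. The energy estimate.} We have
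$$
\nabla_v\cdot\bar a(f)\nabla_v=\sum_{i<j}\int f(v_*)\big((v-v_*)_i\pa_{v_j}-(v-v_*)_j\pa_{v_i}\big)^2dv_* .
$$
These vector fields generate Euclidean motions, so the operator commutes with $W(t,x,D_v)$. Apply $W(t,x,D_v)$ to
$$\cT(\chi f)=Q(f,\chi f)+(\cT\chi)f,$$
pass to the Fourier side, and take the real part of the product with $G$. The drift term contributes at most $C(1+\sup|\xi\cdot\nabla_\xi\Phi|)\|G\|^2\le Cn\|G\|^2$. The transport operator becomes
$$\pa_t-\pa_t\Phi+i(\nabla_\xi-\nabla_\xi\Phi)\cdot(\nabla_x-\nabla_x\Phi).$$
In it, $\pa_t$, $i\nabla_\xi\cdot\nabla_x$ and the imaginary terms of order zero contribute nothing. Also $|\nabla_{t,x}\Phi|\le Cn/\delta$ and $|\nabla_\xi\Phi|\le Cn/R$, and $W=1$ wherever $\cT\chi\ne0$. By (\ref{ell}), (\ref{gradG}) and (\ref{scales}),
$$
\|\,|\xi|G\|^2\le C\Big(\frac nR\|\nabla_xG\|+\frac n\delta\big(\|\nabla_\xi G\|+Y\big)\Big)Y\le CR_n^2Y^2,
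$$
with $C$ independent of $L$. As $W=1$ for $|\xi|\le R$, it follows that $Y^2\le C+CL^{-2}Y^2$. We fix $L$ large and conclude that $Y\le C$.

The function $u_n=\omega(D_v/2LR_n)f$ thus has norm at most $C2^{-n}$ in $L^2(B_{r-2\delta}\times\RR^d)$. Now $f-u_n$ is the convolution of $f$ in $v$ with a kernel bounded in $L^1$. So $u_n$ is uniformly Lipschitz by Proposition \ref{p21}, and hence $|u_n|\le Ce^{-cn}$ on $B_{r-2\delta}\times\RR^d$. For the same reason $|\nabla_x^ku_n|\le CA^kM_k$. Lemma \ref{cg} gives
$$
|\nabla_x^ku_n|\le C^{k+1}A^kM_ke^{-cn}\quad\mbox{on }B_{r-3\delta}\times\RR^d .
$$

{\it Step 3. Mixed derivatives.} Write $f=(f-u_n)+\sum_{j\ge n}(u_j-u_{j+1})$. The terms have spectrum in $|\xi|\le4LR_n$ and $|\xi|\le4LR_{j+1}$ respectively. By Bernstein's inequality,
$$
|\nabla_x^k\nabla_v^bf|\le CA^kM_k\Big((4LR_n)^b+C^k\sum_{j\ge n}e^{-cj}(4LR_{j+1})^b\Big).
$$
Take for $n$ a large fixed multiple of $N$. Then $C^k(R_{j+1}/R_N)^b\le C^N(2j/N)^{CN}\le e^{cj/2}$ for $j\ge n$, so
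\begin{equation}\label{mix0}
|\nabla_x^k\nabla_v^bf|\le C^{1+b}A^kM_kR_N^b .
\end{equation}
To obtain (\ref{mixexp}), apply Lemma \ref{cg} on a half-line $v+\RR_+e'$, with the sign of $e'$ chosen so that $e'\cdot v\ge0$, and use (\ref{xdecay}) and (\ref{mix0}). Finally, (\ref{mix}) follows from (\ref{mix0}) where $\vv\le C'V_N$ and from (\ref{mixexp}) elsewhere, with $C'$ large. \epf

\section{Regularity in the space variable}\label{s4}

In this section we show that $H(A,r)$ improves itself.

\begin{prop}\label{p41}
There are $\vartheta,\gamma\in\,]0,1[$ and $A_*$, independent of $\varepsilon$, with the following property. If $A\ge A_*$, $1\le r\le2$ and $\delta=\vartheta^{-4}A^{-2/3}$, then $H(A,r)$ implies $H(e^{-\gamma}A,\,r-5\delta)$.
\end{prop}

We shall choose $\vartheta$ small, then $\gamma$ small, then $A_*$ large. The constants $C$ do not depend on these choices. Note that $\sigma\ge5/4$ and
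\begin{equation}\label{dl}
\vartheta^4\delta\Lambda_N=A^{1/3}m_N\ge N^{5/4}.
\end{equation}

Assume $H(A,r)$. We first check that, on $B_{r-3\delta}\times\RR^d$, for $0\le b'\le2$ and $N\ge\max(1,k+b)$,
\begin{equation}\label{work}
\vv^{2d+3+b}|\nabla_x^k\nabla_v^{b+b'}f|\le CN^CA^kM_k\,(C\vartheta^4\delta\Lambda_N)^b .
\end{equation}
Proposition \ref{p31} with $\varepsilon=1$, $r=3$ and fixed values of $A,\delta$ bounds the left side by $CN^C(CN^C)^{k+b}$. For a small constant $c_0$ and $N\le A^{c_0}$, we have $CN^C\le A^{1/3}$, and (\ref{work}) follows. For $N\ge A^{c_0}$ it follows from (\ref{mix}) and (\ref{scales}), because $R_N^{b'}V_N^{2d+3}\le CN^C$.

In the same way, Proposition \ref{p21} gives $|\nabla_x^nf|\le A^{n/3}$ for $1\le n\le A^{c_0}$, which is better than required. So we fix $n\ge A^{c_0}$, which is as large as we wish. We also fix a point of $B_{r-5\delta}$ and translate it to the origin; then (\ref{mixexp}) and (\ref{work}) hold on $B_{2\delta}\times\RR^d$. It remains to prove
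\begin{equation}\label{goal}
|f|_0\le e^{-\gamma n}A^nM_n,\qquad\mbox{where }\ |h|_0=\sup_v|\nabla_x^nh(0,0,v)| .
\end{equation}
The letter $\Xi$ will denote any quantity bounded by $\exp(Cn^{3/4})$. Fixed powers of $n$, $A$, $\Lambda_n$ and $1/\delta$ are of this kind.

\medskip
Consider the Lie group of maps
$$
g(t,x,v)=(t,\,Px+tw,\,Pv+w),\qquad P\in\RR_+SO(d),\quad w\in\RR^d,
$$
and put $\pi_gh=(\det P)\,h\circ g$. Since $a(Pv)=Pa(v)P^T$,
$$
\cT\pi_g=\pi_g\cT,\qquad Q(\pi_gh,\pi_gu)=\pi_gQ(h,u).
$$
An element of the Lie algebra is a pair $X=(E,w)$, where $E$ is the sum of a scalar and an antisymmetric matrix. It acts by
$$
D_X=(Ex+tw)\cdot\nabla_x+(Ev+w)\cdot\nabla_v+{\rm tr}\,E .
$$
Set
$$
\tau=(\vartheta^2\delta\Lambda_n)^{-1},\qquad l=\lceil\gamma n\rceil,\qquad U=\{\exp X:\ |X|\le\tau\}.
$$
By (\ref{dl}), $n\tau\le n^{-1/4}$. We take $\gamma$ so small that $l\le n/4$ and $\vartheta^l\ge2^{-n/16}$. A product of at most $n$ elements of $U$ changes $|(t,x)|$ and $\vv$ by a factor between $1/2$ and $2$.

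Let $\cP=\int\pi_g\,\varphi(g)\,dg$, where $\varphi$ is a smooth probability density, supported in $U$, whose first derivatives are $O(1/\tau)$ in $L^1$. We write $[F]^*=\sup_{g\in U}F\circ g$.

\begin{lemm}\label{l41}
Let $k+b\le2n$ and $g\in U$. Then
\begin{eqnarray}
|\nabla_x^k\nabla_v^b\pi_gh|&\le&e^{Cn\tau}\big[|\nabla_x^k\nabla_v^bh|\big]^*,\label{one0}\\
|\nabla_x^k\nabla_v^b(\pi_g-\Id)h|&\le&C\tau\big[|(t,x)|\,|\nabla_x^{k+1}\nabla_v^bh|+\vv|\nabla_x^k\nabla_v^{b+1}h|\nonumber\\
&&\hskip3cm+(k+b+1)|\nabla_x^k\nabla_v^bh|\big]^* .\label{one1}
\end{eqnarray}
If moreover $k\ge1$ and $|(t,x)|\ge\delta/4$, then
\begin{equation}\label{one2}
|\nabla_x^k\nabla_v^b\cP h|\le\frac C\delta\big[\tau^{-1}|\nabla_x^{k-1}\nabla_v^bh|+\vv|\nabla_x^{k-1}\nabla_v^{b+1}h|\big]^* .
\end{equation}
\end{lemm}

\pf The chain rule gives (\ref{one0}). The commutator of $D_X$ with a constant derivative $\pa_e$, in $x$ or in $v$, is a constant derivative in the same variable, of size at most $|E||e|$. So (\ref{one1}) follows from $\pi_{\exp X}-\Id=\int_0^1\pi_{\exp yX}D_X\,dy$.

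For (\ref{one2}), fix the point $(t,x)$ and a unit vector $e$. There is $X$ with $|X|\le C/\delta$ and $Ex+tw=e$. Indeed, if $|t|\ge\delta/8$, take $E=0$ and $w=e/t$. Otherwise take $w=0$ and
$$E=|x|^{-2}\big((x\cdot e)\Id+e\otimes x-x\otimes e\big).$$
Let ${\cal D}$ be a product of $k-1$ unit derivatives in $x$ and $b$ in $v$. At our point,
$$
(e\cdot\nabla_x){\cal D}\cP h={\cal D}D_X\cP h+[D_X,{\cal D}]\cP h-\big((Ev+w)\cdot\nabla_v+{\rm tr}\,E\big){\cal D}\cP h .$$
Integration by parts on the group shows that $D_X\cP$ is the integral of $\pi_g$ against a measure on $U$ of total variation at most $C|X|/\tau$. We conclude by (\ref{one0}), since $k+b\le2/\tau$. \epf

Call {\it word of rank $j$} a product $\cW$ of $l$ operators, at least $j$ of which are equal to $\cP$, the others being of the form $\pi_g$ with $g\in U$. Here $j\le l$ may be negative. Fix a unit vector $e$, and put
$$\pa=e\cdot\nabla_x,\qquad {\cal N}(h)=\sup_{B_\delta\times\RR^d}\vv^{2d+3}(|h|+|\nabla_vh|).$$

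\begin{lemm}\label{l42}
Let $\vartheta$ be small enough.

\noindent{\rm(a)} If $n/2\le k\le n$ and $\cW$ has rank $j\ge0$, then
$$|\pa^k\cW f|\le\Xi\,\vartheta^jA^kM_k\vv^{-2d-3}\quad\mbox{for }\ \delta/2\le|(t,x)|\le\delta.$$

\noindent{\rm(b)} If $g_1,\dots,g_i\in U$ and $1\le N=\nu+i\le n$, then
$$
{\cal N}\big(\pa^\nu(\pi_{g_1}-\Id)\cdots(\pi_{g_i}-\Id)f\big)\le CN^CA^\nu M_\nu\big(C\vartheta^{-2}(N/n)^\sigma\big)^i .
$$

\noindent{\rm(c)} $|(\Id-\cP)^lf|_0\le\Xi\,\vartheta^lA^nM_n$.
\end{lemm}

\pf (a) Going through $\cW$ from left to right, use (\ref{one2}) for $j$ factors $\cP$ and (\ref{one0}) for the other factors. The latter cost $e^{Cn\tau l}\le\Xi$ in all. By (\ref{work}), we get the bound
$$
\Xi\,(C/\delta)^j\big(\tau^{-1}+\vartheta^4\delta\Lambda_n\big)^jA^{k-j}M_{k-j}\vv^{-2d-3}.
$$
Since $k-j\ge n/4$, we have $\Lambda_n^jA^{k-j}M_{k-j}\le C^jA^kM_k$. It remains to take $C\vartheta^2\le\vartheta$.

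(b) Use (\ref{one1}) $i$ times, and then (\ref{work}) and (\ref{dl}). Each of the three terms in the bracket of (\ref{one1}) costs at most $C\delta\Lambda_N$. By (\ref{seq}), $\tau\delta\Lambda_N\le\vartheta^{-2}(N/n)^\sigma$.

(c) The group fixes $(t,x)=0$, where the first term of (\ref{one1}) vanishes. Each factor $\Id-\cP$ therefore costs only $C\tau(\vartheta^4\delta\Lambda_n+n)\le C\vartheta^2\le\vartheta$. \epf

We now use the equation to carry the gain in (a) to the centre of the ball. Let $\zeta\in C_0^\infty(B_\delta)$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $B_{\delta/2}$ and $|\nabla_{t,x}\zeta|\le C/\delta$.

\begin{lemm}\label{l43}
If $\gamma$ is small enough, then $\|\zeta\pa^n\cP^lf\|_{L^2(\RR^{1+2d})}\le\Xi\,\vartheta^lA^nM_n$.
\end{lemm}

\pf Put $\lambda=n^{3/4}$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(e^{-2\lambda t}\vv^{2d+4}dt\,dx\,dv)$, and set
$$
\tri u^2=\lambda\|u\|^2+\big\|\,|\nabla_vu|_v\big\|^2,\qquad \tilde Q(h,u)=Q(h,u)+Q(u,h).
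$$
Let $u,u'$ be supported in $B_\delta\times\RR^d$. Integration by parts and (\ref{ell}) give
\begin{eqnarray*}
|(Q(u',h),u)|&\le&C{\cal N}(h)\|u'\|\,\tri u,\\
|(Q(h,u'),u)|&\le&C{\cal N}(h)\big(\tri{u'}+\|\vv u'\|\big)\tri u .
\end{eqnarray*}
We also have $(\cT u,u)=\lambda\|u\|^2$. Integrating the drift term by parts once more, we find
$$(Q(f,u),u)\le-c\big\|\,|\nabla_vu|_v\big\|^2+C\|u\|^2.$$
As $\lambda$ is large, it follows that
\begin{equation}\label{coer}
c\,\tri u^2\le\big(\cT u-\tilde Q(f,u),\,u\big).
\end{equation}

For $0\le k\le n$ and $j\le l$ define
$$
x_{k,j}=e^{-n}+\sup\big\{\tri{\zeta\pa^k\cW f}/(A^kM_k):\ \cW\mbox{ of rank }j\big\}.
$$
By (\ref{one0}) and (\ref{work}), $x_{k,j}\le\Xi$. If $u'=\zeta\pa^k\cW f$ with $\cW$ of rank $j$, we use (\ref{mixexp}) where $\vv\ge C'V_n$, with $C'$ large, and obtain
\begin{equation}\label{tail}
\tri{u'}+\|\vv u'\|\le\tri{u'}+CV_n\|u'\|+e^{-n}A^kM_k\le Cn^{\frac1p-\frac38}A^kM_k\,x_{k,j}.
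\end{equation}

Let $n/2\le k\le n$. For $g_1,\dots,g_l\in U$, the function $F=\pi_{g_1}\cdots\pi_{g_l}f$ solves (\ref{landau}). Since $Q$ acts only in $v$,
$$
\cT(\zeta\pa^kF)=(\cT\zeta)\pa^kF+\sum_{0\le\nu\le k/2}\binom k\nu\tilde Q(\pa^\nu F,\,\zeta\pa^{k-\nu}F),
$$
where a term with $\nu=k/2$ is counted with weight $1/2$. In the first argument of $\tilde Q$ only, we expand
$$F=\sum_{I\subset\{1,\dots,l\}}\Delta_If,$$
where $\Delta_I$ is the ordered product of the operators $\pi_{g_i}-\Id$, $i\in I$.

Let $\cW$ be a word of rank $j\ge0$. We average the identity over those $g_i$ which correspond to the factors $\cP$ of $\cW$. The term $\nu=0$, $I=\emptyset$ gives $\tilde Q(f,\zeta\pa^k\cW f)$. In any other term, $\Delta_If$ does not depend on the $g_i$ with $i\notin I$. Averaging first over these, we turn the second argument into $\zeta\pa^{k-\nu}\cW'f$, where $\cW'$ has rank $j-|I|$.

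Now apply (\ref{coer}) to $u=\zeta\pa^k\cW f$. By Lemma \ref{l42}(a), (b), together with (\ref{tail}) and (\ref{seq}),
\begin{equation}\label{rec}
x_{k,j}\le\Xi\,\vartheta^j+Cn^{\frac1p-\frac38}\sum_{\nu,i}c_{\nu,i}\,x_{k-\nu,j-i}.
\end{equation}
The sum is over $0\le\nu\le k/2$ and $0\le i\le l$ with $N=\nu+i\ge1$, and
$$
c_{\nu,i}=N^C\binom k\nu^{1-\sigma}\binom li\big(C\vartheta^{-2}(N/n)^\sigma\big)^i .
$$

For $\nu\ge1$, the inequalities $\binom k\nu\ge(k/\nu)^\nu$, $k/\nu\ge2$ and $\sigma\ge5/4$ give
$$
\binom k\nu^{1-\sigma}\le C(N/n)^{\sigma-1}2^{-\nu/4}.
$$
Choose $\gamma$ so that $C\vartheta^{-3}l/n\le1/80$. Then
$$
\binom li\big(C\vartheta^{-3}(N/n)^\sigma\big)^i\le\frac{(N/80)^i}{i!}\Big(\frac Nn\Big)^{i(\sigma-1)}\le4^{-i}e^{N/20}\Big(\frac Nn\Big)^{i(\sigma-1)} .
$$
Every term of the sum thus contains at least one factor $(N/n)^{\sigma-1}$. As $e^{1/20}<2^{1/8}$,
$$
\sum_{\nu,i}c_{\nu,i}\,2^{\nu/8}\vartheta^{-i}\le Cn^{1-\sigma}.
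$$

Let $Z$ be the maximum of $x_{k,j}\vartheta^{-j}2^{-(n-k)/8}$ over $0\le k\le n$ and $0\le j\le l$. The terms with $k<n/2$ are at most $\Xi$, because $\vartheta^l\ge2^{-n/16}$. For the others we use (\ref{rec}). Since
$$\frac1p-\frac38+1-\sigma=\frac18-\frac1{2p}\le-\frac18,$$
we get $Z\le\Xi+Cn^{-1/8}Z$. Hence $Z\le\Xi$, and the case $k=n$, $j=l$ is the lemma. \epf

\noindent{\bf End of proof of Proposition \ref{p41} :} The function $u=\zeta\pa^n\cP^lf$ satisfies $|\nabla_{t,x,v}u|\le\Xi A^nM_n$. This follows from (\ref{work}). For the time derivative we also use
$$\pa_t\nabla_x^nf=\nabla_x^n\big(Q(f,f)-v\cdot\nabla_xf\big),\qquad \binom n\nu M_\nu M_{n-\nu}\le M_n.$$
On $\RR^{1+2d}$ we have $\|u\|_{L^\infty}\le C\|u\|_{L^2}^{\theta}\|\nabla u\|_{L^\infty}^{1-\theta}$ with $\theta=2/(2d+3)$. Since $e$ was arbitrary, Lemma \ref{l43} gives
$$|\cP^lf|_0\le\Xi\,\vartheta^{\theta l}A^nM_n.$$

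By (\ref{one0}), both $\cP$ and $\Id-\cP$ multiply the seminorm $|\cdot|_0$ by at most $3$. Expand $f=(\cP+(\Id-\cP))^{2l}f$ by the binomial formula. Each term contains $\cP^l$ or $(\Id-\cP)^l$. By Lemma \ref{l42}(c),
$$
|f|_0\le12^l\big(|\cP^lf|_0+|(\Id-\cP)^lf|_0\big)\le\Xi\,(12\vartheta^\theta)^lA^nM_n .
$$
We may assume from the start that $12\vartheta^\theta\le e^{-2}$. For $A_*$ large we have $\Xi\le e^{\gamma n}$, and (\ref{goal}) follows. \epf

\noindent{\bf End of proof of Theorem \ref{th1} :} Let $\varepsilon>0$. Then $H(A,2)$ holds for some finite $A$. Apply Proposition \ref{p41} repeatedly, as long as the current value of $A$ is at least $A_*$. The total loss of radius is at most
$$5\vartheta^{-4}A_*^{-2/3}(1-e^{-2\gamma/3})^{-1},$$
which is less than $1$ if $A_*$ is large. So $H(A_*,1)$ holds for every $\varepsilon>0$, and hence for $\varepsilon=0$.

For $\varepsilon=0$ we have $M_k=(k!)^\sigma$ and $R_N=A_*^{1/3}N^s$. Apply (\ref{mixexp}) with $\delta=1/10$ and $N=k+b+1$. Since $N^b\le e^Nb!$, this gives (\ref{main}) on $B_{1/2}\times\RR^d$. \epf

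\section{Optimality of the indices}\label{s5}

To prove Theorem \ref{th2}, we send faster and faster beams into $\cO$ from outside. Each beam reaches the origin with a sharp edge, and these edges exclude better estimates.

Put $J=6(2d+1)$ and $\kappa=1/(40J)$. In this section $V_1$ is a large number and
$$
V_{j+1}=V_j^2,\qquad n_j=\lfloor V_j^p/(10J)\rfloor,\qquad S=\sum_{j\ge1}e^{-n_j}S_j .
$$
Here $S_j$ is a probability density in $(t,x,v)$, obtained by rescaling a fixed smooth bump to the ball of radius $V_j^{-3}$ centred at $(-1/V_j,\,-e_1,\,V_je_1)$. For $V_1$ large, $S\le e^{-2\kappa\vv^p}$, and each derivative of $S$ is $O(e^{-2\kappa\vv^p})$.

\begin{lemm}\label{l51}
For $T>0$ small and $V_1$ large, the equation $\cT f=Q(f,f)+S$ has a weak solution on $]-T,T[\,\times\RR^{2d}$ such that
$$e^{-2\vv^2}\le f\le2e^{-\kappa\vv^p}.$$
The functions $f$ and $\rho(f)$ are Lipschitz for $|t|\le T/2$. Moreover,
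\begin{equation}\label{duh}
f(0,\cdot,\cdot)=f^0+\sum_{j\ge1}e^{-n_j}{\sf P}_j,\qquad0\le f^0\le e^{-\vv^2/2},
\end{equation}
where ${\sf P}_j$ is the law at time $0$ of a diffusion with generator
$$v\cdot\nabla_x+\bar a(f):\nabla_v^2+2\bar b(f)\cdot\nabla_v,$$
whose starting time and starting point have law $S_j$.
\end{lemm}

\pf Suppose that $0\le h\le2e^{-\kappa\vv^p}$. If $g=e^{-k\vv^q}$ with $k,q\in\,]0,2]$, then (\ref{ell}) gives $|Q(h,g)|\le C\vv^qg$. Take $\lambda$ large, $2\lambda T\le\kappa$ and $V_1\ge4/T$.

The functions $e^{-(1\mp\lambda(t+T))\vv^2}$ are then a supersolution and a subsolution of $\cT g=Q(h,g)$. The function $e^{-(2\kappa-\lambda(t+T))\vv^p}$ is a supersolution of $\cT g=Q(h,g)+S$. For smooth coefficients, the solution of the latter equation with $g(-T)=e^{-\vv^2}$ therefore lies between $e^{-2\vv^2}$ and $2e^{-\kappa\vv^p}$. By Duhamel's formula it satisfies (\ref{duh}), with $h$ in the generator.

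Now take for $h$ the convolution of $g$ in $(t,x)$ with a mollifier supported in $\{\iota<t<2\iota,\ |x|<\iota\}$, where $g$ is extended by its initial value for $t<-T$. The problem is linear on successive time intervals of length $\iota$, and the bounds propagate from one interval to the next. In particular (\ref{ell}) holds uniformly in $\iota$.

By (H) and the local energy inequality, a subsequence converges as $\iota\to0$, locally uniformly and with $\nabla_vg$ converging weakly in $L^2_{loc}$. The limit $f$ is a weak solution. The coefficients converge locally uniformly; the drift grows at most linearly and the diffusion matrix at most quadratically. So the diffusions are tight, and their limits solve the limiting martingale problem \cite{SV}. This gives (\ref{duh}). The Lipschitz bounds follow from Remark \ref{r21}. \epf

Since $S=0$ for $|x|<1/2$, the function $f$ satisfies (\ref{landau}) and (\ref{hyp}) on $\cO=\{|t|<T,\ |x|<1/2\}$. We fix a large $j$ and write
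$$V=V_j,\qquad n=n_j,\qquad w=V^{(p-1)/2}.$$
The constants below do not depend on $j$.

\begin{prop}\label{p51}
There is a point $(x_j,v_j)$, with $|x_j|\le CV^{-1/2}$, such that $f(0,x_j,v_j)\ge e^{-2n}$ and
\begin{eqnarray}
f(0,\,x_j,\,v_j+yv_j/|v_j|)\le Ce^{-6n}&&\mbox{for }y\ge Cw,\label{edgev}\\
f(0,\,x_j+ye_1,\,v_j)\le Ce^{-6n}&&\mbox{for }Cw/V\le y\le1/4,\ \mbox{ if }p\ge1 .\label{edgex}
\end{eqnarray}
\end{prop}

\pf Let $({\bf x}_t,{\bf v}_t)$ be the $j$-th diffusion. Put $r_t=\langle{\bf v}_t\rangle$, $\omega_t={\bf v}_t/r_t$ and $\rho=\rho(f)$. We have
$${\rm tr}\,\bar a(f)+2\bar b(f)\cdot v=(d-1)\Big(\int|v_*|^2f\,dv_*-\rho|v|^2\Big),\qquad \bar a(f)v\cdot v\le C|v|^2.$$
It\^o's formula therefore gives
\begin{equation}\label{ito}
dr=-(d-1)\rho(t,{\bf x}_t)\,r\,dt+O(1)\,dt+d{\sf M},\qquad d\omega=O(1)\,dt+d{\sf M}',
\end{equation}
where the martingales ${\sf M},{\sf M}'$ have quadratic variation at most $C\,dt$. Let $E_y$ be the event that both stay smaller than $y$ in norm up to time $0$. By the exponential martingale inequality, its complement has probability at most $Ce^{-cVy^2}$.

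Define
$$
\bar r_t=V-(d-1)V\int_{-1/V}^t\rho(t',Vt'e_1)\,dt',\qquad\bar x=-1+\int_{-1/V}^0\bar r_t\,dt .
$$
Then $\bar r_t=V+O(1)$ and $\bar x=O(1/V)$. Let $V^{-1/2}\le y\le V^{3/4}$. On $E_y$, (\ref{ito}) gives successively
$$
r_t=V+O(1+y),\qquad\omega_t=e_1+O(y),\qquad{\bf x}_t=Vte_1+O(y).
$$
Since $\rho$ is Lipschitz, a second use of (\ref{ito}) gives $r_t=\bar r_t+O(y)$. Moreover,
$$0\le2(1-\omega_t\cdot e_1)=|\omega_t-e_1|^2+r_t^{-2}\le Cy^2.$$
Thus, on $E_y$ and at time $0$,
\begin{equation}\label{box}
|{\bf x}_0|+|r_0-\bar r_0|\le Cy,\qquad -C(y/V+y^2)\le{\bf x}_0\cdot e_1-\bar x\le Cy/V .
\end{equation}

First take $y=C'V^{-1/2}$, with $C'$ so large that $E_y$ has probability at least $1/2$. The set described by (\ref{box}) has volume at most $CV^d$. By (\ref{duh}) it contains a point $(x_j,v_j)$ at which $f(0,\cdot,\cdot)\ge cV^{-d}e^{-n}\ge e^{-2n}$. This point satisfies
\begin{equation}\label{pt}
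|x_j|+|\langle v_j\rangle-\bar r_0|\le CV^{-1/2},\qquad x_j\cdot e_1\ge\bar x-C/V .
\end{equation}

Next take $y=C'w$, with $C'$ so large that the complement of $E_y$ has probability at most $Ce^{-Jn}$. With $C''$ large, put
$$
\Omega_1=\{|x|<1,\ \vv>\bar r_0+C''w\},\qquad
\Omega_2=\{|x|<1,\ \vv>V/2,\ x\cdot e_1>\bar x+C''w/V\}.
$$
We claim that $f(0,\cdot,\cdot)$ has integral at most $Ce^{-Jn}$ on these sets. For ${\sf P}_j$ this is (\ref{box}). The term $f^0$ contributes at most $Ce^{-V^2/10}$. The terms of (\ref{duh}) with index $i>j$ have total mass at most $2e^{-n_{j+1}}$. For $i<j$, the $i$-th diffusion satisfies $r_0\le V_i+C+\sup|{\sf M}|$. It therefore reaches $r_0>V/2$ with probability at most $Ce^{-cV_iV^2}\le Ce^{-V^2}$; here $c$ does not depend on $V_1$, which is large. This proves the claim.

Since $f$ is Lipschitz and the two sets satisfy a uniform cone condition, we have $f(0,\cdot,\cdot)\le Ce^{-Jn/(2d+1)}=Ce^{-6n}$ on them. With (\ref{pt}) this gives (\ref{edgev}). It also gives (\ref{edgex}), because $w\ge1$ when $p\ge1$. \epf

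\noindent{\bf End of proof of Theorem \ref{th2} :} Suppose that the estimate in (i) holds with some $0<s'<s$. For large $j$ we have $x_j\in B$. The function $u(y)=f(0,x_j,v_j+yv_j/|v_j|)$ then satisfies $|u^{(k)}|\le C^{k+1}(k!)^{s'}$.

By (\ref{edgev}), $0\le u\le Ce^{-6n}$ on $[\ell,\infty[$, where $\ell=Cw\le Cn^{1-s}$. Lemma \ref{cg} gives
$$|u^{(k)}(\ell)|\le C^{k+1}(k!)^{s'}e^{-3n}.$$
Taylor's formula of order $n$ at the point $\ell$ yields
$$
e^{-2n}\le u(0)\le Ce^{-3n}\exp(C\ell n^{s'})+C\big(C\ell n^{s'-1}\big)^n .
$$
Since $\ell n^{s'-1}\le Cn^{s'-s}\to0$, this is false for large $j$. This proves (i).

For (ii) we may assume $1\le\sigma'<\sigma$. Take $u(y)=f(0,x_j+ye_1,v_j)$ and $\ell=Cw/V\le Cn^{1-\sigma}$. By (\ref{edgex}), Lemma \ref{cg} applies on an interval of fixed length starting at $\ell$. Its term in $k^k$ is at most $C^k(k!)^{\sigma'}e^{-6n}$. The same computation, with $\sigma'$ in place of $s'$, gives a contradiction. \epf

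\begin{thebibliography}{99}\small

\bibitem{A} S. Angenent, Nonlinear analytic semiflows, {\it Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990).

\bibitem{CSS} S. Cameron, L. Silvestre, S. Snelson, Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018).

\bibitem{CaLX} H. Cao, W.-X. Li, C.-J. Xu, Analytic smoothing effect of the spatially inhomogeneous Landau equations for hard potentials, {\it J. Math. Pures Appl.} 176 (2023); arXiv:2205.02992.

\bibitem{CLX1} H. Chen, W.-X. Li, C.-J. Xu, Gevrey hypoellipticity for linear and non-linear Fokker--Planck equations, {\it J. Differential Equations} 246 (2009).

\bibitem{CLX2} H. Chen, W.-X. Li, C.-J. Xu, Analytic smoothness effect of solutions for spatially homogeneous Landau equation, {\it J. Differential Equations} 248 (2010); arXiv:0910.1291.

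\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot, A. F. Vasseur, Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19 (2019); arXiv:1607.08068, whose numbering we use.

\bibitem{HS} C. Henderson, S. Snelson, $C^\infty$ smoothing for weak solutions of the inhomogeneous Landau equation, {\it Arch. Ration. Mech. Anal.} 236 (2020); arXiv:1707.05710.

\bibitem{H} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{IM} C. Imbert, C. Mouhot, The Schauder estimate in kinetic theory with application to a toy nonlinear model, {\it Ann. H. Lebesgue} 4 (2021); arXiv:1801.07891.

\bibitem{IS} C. Imbert, L. Silvestre, The Schauder estimate for kinetic integral equations, {\it Anal. PDE} 14 (2021).

\bibitem{L} A. Loher, Quantitative Schauder estimates for hypoelliptic equations, arXiv:2305.00463.

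\bibitem{MPX} Y. Morimoto, K. Pravda-Starov, C.-J. Xu, A remark on the ultra-analytic smoothing properties of the spatially homogeneous Landau equation, {\it Kinet. Relat. Models} 6 (2013); arXiv:1301.5566.

\bibitem{MX1} Y. Morimoto, C.-J. Xu, Ultra-analytic effect of Cauchy problem for a class of kinetic equations, {\it J. Differential Equations} 247 (2009), 596--617; arXiv:0903.3703.

\bibitem{MX2} Y. Morimoto, C.-J. Xu, Analytic smoothing effect for the nonlinear Landau equation of Maxwellian molecules, {\it Kinet. Relat. Models} 13 (2020), 951--978; arXiv:1910.13600.

\bibitem{RW} X. Ros-Oton, M. Weidner, Optimal regularity for kinetic Fokker--Planck equations in domains, arXiv:2505.11943.

\bibitem{S} S. Snelson, Gaussian bounds for the inhomogeneous Landau equation with hard potentials, {\it SIAM J. Math. Anal.} 52 (2020); arXiv:1805.10264.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, {\it Multidimensional Diffusion Processes}, Springer, 1979.

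\bibitem{V} C. Villani, On the spatially homogeneous Landau equation for Maxwellian molecules, {\it Math. Models Methods Appl. Sci.} 8 (1998).

\end{thebibliography}

\end{document}
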